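\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{algorithm}[proposition]{Algorithm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Resample}{\mathsf{Resample}}

\begin{document}
\title{The minimal density of cliques in multipartite graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How small can the density of $K_r$ be in an $r$-partite graph with
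prescribed edge densities? We show that if all edge densities equal
$1-\gamma/(r-1)$, where $0<\gamma\le 2\e/(\e+1)^2=0.393\ldots$, then
the minimum is
\[
\left(\frac{1+\sqrt{1-2\gamma}}{2}+o(1)\right)^{r}
\]
as $r\to\infty$. The lower bound holds for every $\gamma<1/2$, beyond
which no clique is forced. We prove the corresponding theorem for
hypergraphs of every uniformity, and a variational formula for unequal
densities.
\end{abstract}

\section{Introduction}

Once a graph is dense enough to be forced to contain $K_r$, how many
copies must it contain? This question goes back to Rademacher and
Erd\H os. It was answered asymptotically by Razborov \cite{Raz} for
triangles, by Nikiforov \cite{Nik} for $K_4$ and by Reiher \cite{Rei}
for all cliques.

In the multipartite version there are $r$ vertex classes, and the edge
density between each pair is prescribed. Bondy, Shen, Thomass\'e and
Thomassen \cite{BSTT} found the densities that force a triangle when
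$r=3$, and Baber, Johnson and Talbot \cite{BJT} went on to minimise the
density of triangles. Markstr\"om and Thomassen \cite{MT} treated
$k$-uniform hypergraphs with $k+1$ classes.

For more classes the known lower bounds come from the local lemma and
its relatives. Suppose that all edge densities are $1-\gamma/(r-1)$.
Csikv\'ari and Nagy \cite{CN} used Shearer's form of the local lemma
\cite{Sh} to bound the density of $K_r$ from below by a matching
polynomial, and Sanitt and Talbot \cite{ST} extended their existence
result to hypergraphs. The counting method of Wanless and Wood
\cite{WW} gives the explicit lower bound $((1+\sqrt{1-4\gamma})/2)^r$.
For large $r$ neither bound gives anything when $\gamma>1/4$.
Shearer's bound need not be tight for events generated by independent
variables \cite{HLLWX}, but as far as we know the true exponential rate
was not known for any $\gamma>0$. (Under a maximum degree condition,
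exponential lower bounds were recently obtained in \cite{CHKW}.)

Here we determine this rate for $\gamma\le0.393\ldots$, and do the same
for hypergraphs of every uniformity. This carries the problem of
\cite{BJT} from triangles to large cliques. The extremal examples
generalise the six-vertex graph that is extremal in \cite{BJT} at high
densities. For $0.393\ldots<\gamma<1/2$ our lower bound still holds, but
we do not have a matching construction, and we leave the rate there
open.

The lower bound uses a random process in the style of Moser and Tardos
\cite{MoT}, from whom we borrow the resampling table and the use of
witnesses. As in the work of Harris and Srinivasan \cite{HS}, only part
of a violated constraint is resampled; in our case it is a single,
carefully chosen vertex. The sharp count comes from running the process
backwards, in the spirit of entropy compression. This shows that no
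single clique is likely to be the output, and the estimate loses nothing
in the exponent.

Section \ref{Sec_Def} states the results and reduces them to an upper
and a lower bound. These are proved in Sections \ref{Sec_Upper} and
\ref{Sec_Lower}. Section \ref{Sec_Conj} contains two conjectures.

\section{Definitions and results}\label{Sec_Def}

Fix $k\ge2$. Asymptotic notation refers to $r\to\infty$, with $k$ and
any other constants fixed.

A \emph{weighted $r$-partite $k$-graph} $G$ has finite vertex classes
$V_1,\dots,V_r$ and positive vertex weights $w$ that sum to one on each
class. A \emph{tuple} is a set $\sigma$ of vertices with at most one in
each class. We write $I(\sigma)\subseteq[r]$ for the set of classes it
meets, and $w(\sigma)=\prod_{x\in\sigma}w(x)$ for its weight. The weight
of a family of tuples is the sum of their weights. The edges of $G$ are
tuples of size $k$, and the other tuples of size $k$ are the
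\emph{missing edges}. A \emph{transversal} is a tuple of size $r$, and a
\emph{clique} is a transversal containing no missing edge. The
\emph{clique density} $t(G)$ is the total weight of the cliques.

The letter $I$ will range over the $k$-subsets of $[r]$. Let $p_I(G)$ be
the weight of the missing edges $\sigma$ with $I(\sigma)=I$, so that the
edge density on $I$ is $1-p_I(G)$. For $\bp=(p_I)$ put
\[
T_{\min}(\bp)=\inf\{t(G): p_I(G)\le p_I\text{ for all }I\}.
\]
Requiring $p_I(G)=p_I$ gives the same value, since we may split vertices
and delete edges. Unweighted $k$-graphs correspond to uniform weights,
and weighted ones can be approximated by their blow-ups, as in
\cite{BJT}.

For equal densities the natural parameter is $c$, where
\[
p_I=p=cr\Big/\binom rk\qquad\text{for all }I.
\]
Thus a random transversal contains $cr$ missing edges on average. In
this case we write $T_r(c)$ for $T_{\min}(\bp)$. Let
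\[
c_k=\frac{(k-1)^{k-1}}{k^k},\qquad
c_k^*=\frac{(\e(k-1))^{k-1}}{(\e(k-1)+1)^k}.
\]
For $0<c<c_k$ let $q=q(c)$ be the unique solution in $(1-1/k,1)$ of
\[
q^{k-1}(1-q)=c.
\]

\begin{theorem}\label{Thm_Main}
Let $0<c<c_k$ be a constant.
\begin{enumerate}
\item[(i)] We have $T_r(c)\ge q^{r+o(r)}$.
\item[(ii)] If $c\le c_k^*$ then $T_r(c)=q^{r+o(r)}$.
\end{enumerate}
\end{theorem}

The statement in the abstract is the case $k=2$, with $\gamma=2c$. For
comparison, the method of \cite{WW} gives the lower bound $q(kc)^r$, and
only for $kc\le c_k$. The range in (i) cannot be enlarged beyond $c_k$,
as the star decomposition of \cite{CN} shows.

\begin{proposition}\label{Prop_Zero}
If $c>c_k$ is a constant then $T_r(c)=0$ for all large $r$.
\end{proposition}

So the minimal clique density does not fade away gradually: its $r$th
root stays above $1-1/k$ for $c<c_k$, and is zero for $c>c_k$. Since
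\[
\frac{c_k^*}{c_k}=\frac1\e\left(1-\frac{1-1/\e}{k}\right)^{-k}\ge\e^{-1/\e}>0.69,
\]
Theorem \ref{Thm_Main} determines the rate on more than two thirds of
the nontrivial range, for every $k$.

We now turn to unequal densities. An \emph{orientation} of $\bp$ is a
family of numbers $p_{I,u}\ge0$, for $u\in I$, such that
$\sum_{u\in I}p_{I,u}=p_I$. Writing $y^J=\prod_{v\in J}y_v$, we associate
with an orientation the equations
\begin{equation}\label{Eq_Fixed}
y_u=1+\sum_{I\ni u}p_{I,u}\,y^I\qquad(u\in[r]).
\end{equation}

\begin{theorem}\label{Thm_Unequal}
Suppose that $p_I\le\frac1{5k}\binom{r-1}{k-1}^{-1}$ for all $I$. Then
for each orientation the equations \eqref{Eq_Fixed} have a least
solution $y\in[1,\infty)^r$, and, uniformly in $\bp$,
\[
\log T_{\min}(\bp)=-\sup\sum_{u=1}^r\log y_u+o(r),
\]
where the supremum is over all orientations of $\bp$.
\end{theorem}

Both theorems follow from the next two bounds.

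\begin{theorem}\label{Thm_Upper}
Suppose that $y\in[1,\infty)^r$ solves \eqref{Eq_Fixed} for some
orientation of $\bp$, and that
\begin{equation}\label{Eq_Sub}
\sum_{I\ni u,v}p_{I,u}\,y^I\le\frac1{\e(r-1)}\qquad\text{for all }u\ne v.
\end{equation}
Then $T_{\min}(\bp)\le(r+1)\prod_u y_u^{-1}$.
\end{theorem}

\begin{theorem}\label{Thm_Lower}
Let $K,Y,\eps>0$ be constants and let $r$ be sufficiently large. Suppose
that $p_I(G)\le p_I\le Kr^{1-k}$ for all $I$. Then there is an
orientation of $\bp$ such that $t(G)\ge\frac12\prod_u y_u^{-1}$ for
every $y\in[1,Y]^r$ satisfying
\begin{equation}\label{Eq_Super}
(1-\eps)y_u\ge1+\sum_{I\ni u}p_{I,u}\,y^I\qquad(u\in[r]).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
For (i), fix $z$ with $1/q<z<k/(k-1)$. The convex function $1+cx^k-x$
vanishes at $1/q$ and is negative at $k/(k-1)$, so it is negative at
$z$. Also $kcz^{k-1}<1$. Hence we may fix $\eps>0$ with
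\[
1+cz^k\le(1-\eps)z,\qquad kcz^{k-1}\le1-3\eps.
\]
Given $G$, take the orientation supplied by Theorem \ref{Thm_Lower} with
$Y=1/\eps$. Starting from $y=(1,\dots,1)$, repeatedly replace all the
$y_u$ by $(1+\sum_{I\ni u}p_{I,u}y^I)/(1-\eps)$. The iterates increase.
If the coordinates have mean $\bar y\le z$, then by Maclaurin's
inequality the next mean is at most
\[
\frac1{1-\eps}\left(1+\frac pr\sum_Iy^I\right)\le\frac{1+c\bar y^k}{1-\eps}\le z.
\]
So the iterates converge to a vector $y$, of mean at most $z$, that
satisfies \eqref{Eq_Super} with equality. Using Maclaurin's inequality
again, for large $r$ we have
\[
\frac1{y_u}=1-\eps-\sum_{I\ni u}p_{I,u}y^{I\setminus\{u\}}
\ge1-\eps-kc\left(\frac{rz}{r-1}\right)^{k-1}\ge\eps.
\]
Thus $y\in[1,Y]^r$, and $t(G)\ge\frac12\prod_uy_u^{-1}\ge\frac12z^{-r}$.
Since $z$ may be arbitrarily close to $1/q$, this proves (i).

For (ii), take $p_{I,u}=p/k$. Then \eqref{Eq_Fixed} is solved by
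$y_u=1/q$, and the left side of \eqref{Eq_Sub} equals
$(k-1)(1/q-1)/(r-1)$. The condition $c\le c_k^*$ says precisely that
$(k-1)(1/q-1)\le1/\e$. Hence $T_r(c)\le(r+1)q^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Unequal}]
We have $\sum_{I\ni u}p_{I,u}\le1/(5k)$ and $(1+1/(2k))^k\le\sqrt\e$. So
the right side of \eqref{Eq_Fixed} is an increasing map of
$[1,1+1/(2k)]^r$ into itself, and the least solution $y$ exists and lies
in this cube. The left side of \eqref{Eq_Sub} is at most
$\sqrt\e/(5(r-1))$. Theorem \ref{Thm_Upper} therefore applies to every
orientation, and gives the upper bound.

For the lower bound fix a small $\eta>0$, and note that
$y_u-1\le y_u/(2k+1)$. For every orientation we have
\[
1+(1+\eta)^k(y_u-1)\le(1+\eta/2)y_u\le(1-\eta/3)(1+\eta)y_u,
\]
so $(1+\eta)y$ satisfies \eqref{Eq_Super} with $\eps=\eta/3$. Apply
Theorem \ref{Thm_Lower} and let $\eta\to0$.
\end{proof}

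\section{Proof of Theorem \ref{Thm_Upper} (the constructions)}\label{Sec_Upper}

\begin{proof}[Proof of Theorem \ref{Thm_Upper}]
Let $V_u$ consist of a vertex $b_u$ of weight $1/y_u$ and, for each
$I\ni u$ with $p_{I,u}>0$, a vertex $a_{I,u}$ of weight
$p_{I,u}y^{I\setminus\{u\}}$. These weights sum to one by
\eqref{Eq_Fixed}. The missing edges are the tuples
\[
\{a_{I,u}\}\cup\{b_v:v\in I\setminus\{u\}\}.
\]
This tuple has weight $p_{I,u}$, so $p_I(G)=p_I$.

Given a clique, let $C$ be the set of $u$ for which it does not contain
$b_u$. If it contains $a_{I,u}$ then $I\setminus\{u\}$ must meet $C$.
Hence by \eqref{Eq_Sub},
\[
t(G)\prod_uy_u\le\sum_{C\subseteq[r]}\ \prod_{u\in C}\ \sum_{v\in C\setminus\{u\}}\ \sum_{I\ni u,v}p_{I,u}y^I
\le1+\sum_{s=1}^r\binom rs\left(\frac{s-1}{\e(r-1)}\right)^s.
\]
Each term of the last sum is at most $s^s/(\e^ss!)\le1$.
\end{proof}

For $k=2$, $r=3$ and the cyclic orientation of the triangle, this is the
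graph $H_6$ of \cite{BJT}.

\begin{proof}[Proof of Proposition \ref{Prop_Zero}]
Give all of $p_I$ to the largest element of $I$. If $e_j$ is the $j$th
elementary symmetric polynomial, then \eqref{Eq_Fixed} becomes
\begin{equation}\label{Eq_Star}
1/y_u=1-p\,e_{k-1}(y_1,\dots,y_{u-1}).
\end{equation}
Suppose that the right side is first non-positive at some $u\le r$.
Build $V_1,\dots,V_{u-1}$ as above. Let $V_u$ contain only the vertices
$a_{I,u}$, with their weights scaled down to sum to one, and let the
later classes be single vertices in no missing edge. A clique would have
to contain $b_1,\dots,b_{u-1}$, and then it could contain no vertex of
$V_u$. So $T_r(c)=0$.

Otherwise $1\le y_1\le\dots\le y_r<\infty$. Fix a small $\eta>0$ and put
$s=\lfloor(1-\eta)r\rfloor$. Taking $u=r$ in \eqref{Eq_Star} gives
$p\binom{r-s}{k-1}y_s^{k-1}<1$, so $y_s=O(1)$. Multiply \eqref{Eq_Star}
by $y_u$ and sum over $u\le s$. With $x=(y_1+\dots+y_s)/r$ we obtain
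\[
\frac sr=x-\frac pr\,e_k(y_1,\dots,y_s)=x-cx^k+o(1)\le\left(\frac{c_k}c\right)^{1/(k-1)}+o(1).
\]
This is false when $\eta$ is small enough and $r$ is large.
\end{proof}

\section{Proof of Theorem \ref{Thm_Lower} (the lower bound)}\label{Sec_Lower}

In Section \ref{Sec_Rules} we decide which vertex of each missing edge
is to be resampled. In Section \ref{Sec_Resample} we show that the
resulting process usually succeeds, and in Section \ref{Sec_Count} we
bound the probability of each possible output. Throughout we put
\[
\ell=\exp\sqrt{\log r},
\]
so that $\ell=r^{o(1)}$, while $\ell$ grows faster than every power of
$\log r$.

\subsection{Rules}\label{Sec_Rules}

A \emph{rule} is a pair $(x,\sigma)$, where $x\notin\sigma$ and
$\sigma\cup\{x\}$ is a tuple of size at most $k$. We allow
$\sigma=\emptyset$. The rule \emph{belongs} to the class of $x$, and its
weight is $w(x)w(\sigma)$. A tuple \emph{breaks} the rule if it contains
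$\sigma\cup\{x\}$. We want rules for which no single choice of vertices
can exclude much of another class.

\begin{lemma}\label{Lem_Rules}
Under the hypotheses of Theorem \ref{Thm_Lower} there are an orientation
of $\bp$ and a set of rules $\cR=\cR_1\cup\cR_2$ with the following
properties.
\begin{enumerate}
\item[(i)] Every missing edge breaks a rule.
\item[(ii)] For every $u$ and every non-empty tuple $\tau$,
\[
\sum_{(x,\sigma)\in\cR:\ x\in V_u,\ \sigma\supseteq\tau}w(x)w(\sigma\setminus\tau)\le\frac{k+2}\ell.
\]
\item[(iii)] Every $(x,\sigma)\in\cR_1$ has $|\sigma|=k-1$, and those
with $x\in V_u$ and $I(\sigma)=I\setminus\{u\}$ have total weight at
most $p_{I,u}$.
\item[(iv)] The rules of $\cR_2$ belonging to any one class have total
weight $O(1/\ell)$.
\end{enumerate}
\end{lemma}

For graphs this is easy. Given a missing edge $xz$, let $n_x$ be the
weight of the non-neighbours of $x$ in the class of $z$, and define
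$n_z$ similarly. Use the rule $(x,\{z\})$ if $n_x\ge n_z$, breaking ties
arbitrarily. The sum in (ii), for $\tau=\{z\}$, is then at most
$\min\{n_z,p_I/n_z\}\le\sqrt{p_I}$. A reader interested only in graphs
may now move on to Section \ref{Sec_Resample}.

For a family $\cF$ of tuples of size at most $k$, let
\[
d_\cF(\tau)=\sum_{\sigma\in\cF:\ \sigma\supseteq\tau}w(\sigma\setminus\tau),
\]
and let $d_\cF(\tau;u)$ be the same sum restricted to those $\sigma$
that meet $V_u$. The \emph{load} of $\cF$ at $v$ is the weight of its
members that meet $V_v$. A member has at most $2^k$ subsets, so for any
$D>0$:
\begin{equation}\label{Eq_Markov}
\begin{minipage}{0.8\textwidth}
at each class, the load of $\{\tau:d_\cF(\tau)>D\}$ is at most $2^k/D$
times the load of $\cF$.
\end{minipage}
\end{equation}

Let $\cB$ be the family of missing edges. It has load at most $K$ at
each class. Call a non-empty tuple $\tau$ \emph{large} if
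$d_\cB(\tau)>\ell^{k+2}$, and let $\cB_1$ consist of the missing edges
that contain no large tuple. Then $d_{\cB_1}(\tau)\le\ell^{k+2}$ for
every non-empty $\tau$.

A non-empty tuple $\tau$ \emph{points to} $u\notin I(\tau)$ if
$d_{\cB_1}(\tau;u)>1/\ell$. A vertex $x$ of $\sigma\in\cB_1$ is
\emph{free} in $\sigma$ if no non-empty subset of $\sigma\setminus\{x\}$
points to the class of $x$. Let $\cB_2$ consist of the members of
$\cB_1$ with no free vertex.

\begin{lemma}\label{Lem_Free}
For every constant $A$ we have $w(\cB_2)\le r\ell^{-A}$ when $r$ is
sufficiently large.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $r\to\infty$. List the
vertices of each tuple in the order of their classes. For each member of
$\cB_2$ and each $i\in[k]$ there is a non-empty
$S_i\subseteq[k]\setminus\{i\}$ such that the vertices in positions
$S_i$ point to the class of the $i$th vertex. Choose a subfamily of
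weight $W\ge r^{1-o(1)}$ on which $S_1,\dots,S_k$ are fixed. Passing to
a subsequence, we may assume that they do not depend on $r$.

Pick a member of this subfamily with probability proportional to its
weight. Let $X_i$ be its $i$th vertex and $U_i$ the class of $X_i$. For
$S\subseteq T\subseteq[k]$ put
\[
h(S,T)=\frac1{\log r}\Big(H(X_S,U_T)+\sum_{i\in S}\E\log w(X_i)\Big),
\]
where $H$ is Shannon entropy, $X_S=(X_i)_{i\in S}$ and
$U_T=(U_i)_{i\in T}$. The function $h$ is submodular with respect to
coordinatewise union and intersection, because entropy is submodular and
the second term is modular. It is increasing in $T$. It is decreasing in
$S$, by Gibbs' inequality, since $w$ is a probability distribution on
each class. We need three estimates.
\begin{itemize}
\item Each value of $U_T$ has probability at most
$r^{k-|T|}Kr^{1-k}/W$. Hence $h(\emptyset,T)=|T|+o(1)$.
\item If $S\ne\emptyset$ then
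$\Prob(X_S=\tau)\le w(\tau)\ell^{k+2}/W$. Hence $h(S,S)\ge1-o(1)$.
\item The sum of $w(\tau)$ over all pairs $(\tau,u)$ such that $\tau$
points to $u$ is at most $\ell k2^kw(\cB)\le r^{1+o(1)}$. By Jensen's
inequality, $h(S_i,S_i\cup\{i\})\le1+o(1)$.
\end{itemize}
In particular $h$ is bounded. Pass to a subsequence along which it
converges, and from now on write $h$ for the limit.

We have $h(S,T)\ge1$ whenever $T\neq\emptyset$. Call $(S,T)$
\emph{tight} if $h(S,T)=1$. By submodularity, if $(S,T)$ and $(S',T')$
are tight and $T\cap T'\ne\emptyset$, then their union and intersection
are tight. Write $S\to i$ if $S\ne\emptyset$, $i\notin S$ and
$(S,S\cup\{i\})$ is tight. In this case $(S\cup\{i\},S\cup\{i\})$ is
also tight. Call a non-empty set $T$ \emph{closed} if for every $i\in T$
there is $S\subseteq T$ with $S\to i$. The set $[k]$ is closed, since
$S_i\to i$. Let $T$ be a minimal closed set, and note that $|T|\ge2$.

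Fix $i\in T$, and let $Q\subseteq T$ be maximal subject to $Q\to i$. We
claim that $Q^+=Q\cup\{i\}$ is closed. Take $j\in Q$ and $S\subseteq T$
with $S\to j$. If $i\notin S$, the union of $(Q,Q^+)$ and
$(S,S\cup\{j\})$ shows that $Q\cup S\to i$, so $S\subseteq Q$. If
$i\in S$, the intersection of $(Q^+,Q^+)$ and $(S,S\cup\{j\})$ shows
that $S\cap Q^+\to j$. This proves the claim, and so $Q^+=T$.

Therefore $h(T\setminus\{i\},T)=1=h(T,T)$ for every $i\in T$. By
submodularity, $h(S\cup\{i\},T)\ge h(S,T)$ for all
$S\subseteq T\setminus\{i\}$. This gives
$1=h(T,T)\ge h(\emptyset,T)=|T|\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_Rules}]
We turn most missing edges into rules of $\cR_1$, and collect in a
family $\cF$ a non-empty subset of each of the others. First put all
large tuples into $\cF$. By \eqref{Eq_Markov} they have load
$O(\ell^{-k-2})$ at each class.

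For each $\sigma\in\cB_1\setminus\cB_2$ choose a free vertex $x$, and
put $(x,\sigma\setminus\{x\})$ into $\cR_1$. These rules contribute
nothing to the sum in (ii) if $\tau$ points to $u$, and at most $1/\ell$
otherwise.

Let $\lambda=\ell^{-k-3}$, and let $J$ be the set of classes at which
$\cB_2$ has load greater than $\lambda$. Lemma \ref{Lem_Free} gives
$w(\cB_2)\le\lambda^2r$, so $|J|\le k\lambda r$. Let $\cB_3$ consist of
the members of $\cB_2$ that meet exactly one class in $J$. Put
$\cB_2\setminus\cB_3$ into $\cF$. Its load is at most $\lambda$ at a
class outside $J$, and at most $|J|r^{k-2}Kr^{1-k}=O(\lambda)$ at a
class in $J$.

Also put into $\cF$ every non-empty $\tau$ with
$I(\tau)\cap J=\emptyset$ and $d_{\cB_3}(\tau)>1/\ell$. By
\eqref{Eq_Markov} these tuples have load $O(\ell\lambda)$ at each class.
If $\sigma\in\cB_3$ contains none of them, put
$(x,\sigma\setminus\{x\})$ into $\cR_1$, where $x$ is the vertex of
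$\sigma$ whose class is in $J$. These rules contribute at most $1/\ell$
to the sum in (ii). Each missing edge has given at most one rule of
$\cR_1$, so (iii) holds for a suitable orientation.

At this point $\cF$ has load $O(\ell^{-k-2})$ at each class. For
$j=k,k-1,\dots,2$ in turn we modify it as follows. Let $\cF_j$ be the
family of its current members of size $j$. Call a non-empty $\tau$ with
$|\tau|<j$ \emph{crowded} if $d_{\cF_j}(\tau)>1/\ell$. Delete the
members of $\cF_j$ that contain a crowded tuple, and add all the crowded
tuples to $\cF$. By \eqref{Eq_Markov}, each step multiplies the maximum
load by $O(\ell)$. The final family therefore has load $O(\ell^{-3})$ at
each class, and every original member contains a final one. Moreover,
for every non-empty $\tau$,
\[
\sum_{\sigma\in\cF:\ \sigma\supsetneq\tau}w(\sigma\setminus\tau)\le k/\ell.
\]
For each $\sigma\in\cF$ choose any $x\in\sigma$, and put
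$(x,\sigma\setminus\{x\})$ into $\cR_2$. Now (i), (ii) and (iv) hold.
\end{proof}

\subsection{Resampling}\label{Sec_Resample}

Given a set of rules $\cR$ and $y\in[1,Y]^r$, put
\[
\Delta_u(\tau)=\sum_{(x,\sigma)\in\cR:\ x\in V_u,\ \sigma\supseteq\tau}
w(x)\,w(\sigma\setminus\tau)\,y^{I(\sigma\setminus\tau)}.
\]

\begin{proposition}\label{Prop_Count}
Let $Y,\eps>0$ be constants and let $r$ be sufficiently large. Suppose
that, for every $u$ and every non-empty tuple $\tau$,
\[
\Delta_u(\emptyset)\le1-1/y_u-2\eps,\qquad\Delta_u(\tau)\le\ell^{-1/2}.
\]
Then the transversals that break no rule have total weight at least
$\frac12\prod_uy_u^{-1}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm_Lower}]
Take the orientation and rules from Lemma \ref{Lem_Rules}. If $y$
satisfies \eqref{Eq_Super}, then (iii) and (iv) give
$\Delta_u(\emptyset)\le1-1/y_u-\eps+o(1)$. By (ii),
$\Delta_u(\tau)=O(1/\ell)$ for non-empty $\tau$. So Proposition
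\ref{Prop_Count} applies, with $\eps/3$ in place of $\eps$. By (i), a
transversal that breaks no rule is a clique.
\end{proof}

It remains to prove Proposition \ref{Prop_Count}. Put
\[
M=\lceil\log^2r\rceil,\qquad N=M^3,\qquad a_u=1-1/y_u-\eps.
\]
Note that $a_u\ge\Delta_u(\emptyset)+\eps$ and
$\sum_{j\ge1}a_u^{j-1}\le y_u$.

A \emph{slot} is a pair $(u,j)$, with $u\in[r]$ and $j$ an integer. Each
slot $s=(u,j)$ holds a random vertex $X_s\in V_u$ with distribution $w$,
independently of all other slots. The slots \emph{below} $(u,j)$ are
$(u,1),\dots,(u,j-1)$.

\begin{algorithm}[$\Resample$]
Each class has a \emph{current} slot, initially $(u,1)$. We set
$W(u,1)=\emptyset$. While the vertices in the current slots break a
rule, take the first such rule $(x,\sigma)$ in some fixed order, and do
the following.
\begin{itemize}
\item \emph{Reject} the current slot $(u,j)$ that holds $x$. The current
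slots that hold the vertices of $\sigma$ are called its \emph{targets}.
\item Make $(u,j+1)$ current, and set
\[
W(u,j+1)=\{(u,j)\}\cup W(u,j)\cup\bigcup_{s\text{ a target of }(u,j)}W(s).
\]
\item If $|W(u,j+1)|>M$, \emph{abort}.
\end{itemize}
If no rule is broken, output the transversal in the current slots.
\end{algorithm}

A slot is \emph{reached} if it is current at some time. Every reached
slot $s=(u,j)$ satisfies $j-1\le|W(s)|\le kM+1$, so the algorithm stops.
By induction, $W(s)$ consists exactly of the slots below $s$ together
with the slots below the targets of members of $W(s)$, and all its
members are rejected by the time $s$ is reached.

For a set $\cD$ of vertices let
\[
\cA_u(\cD)=\{x\in V_u:(x,\sigma)\in\cR\text{ for some }\sigma\subseteq\cD\}.
\]
Let $A_u$ be the weight of $\cA_u(\cD)$ when $\cD$ is the set of
vertices held by the reached slots.

\begin{lemma}\label{Lem_Good}
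With probability $1-o(1)$ the algorithm does not abort, and
$A_u\le1-1/y_u$ for every $u$.
\end{lemma}

We prove this by a union bound over \emph{explorations}. An exploration
is a sequence of moves, specified without reference to the random
vertices. At each stage every class is \emph{open} or \emph{closed}, and
some slots are \emph{waiting}. A waiting slot may be marked as
\emph{deferred}. At the start just one class is open, and a non-empty
finite set of its slots is waiting, none of them deferred.

To \emph{justify} a waiting slot $s$ is to name at most $k-1$ slots
$(v,j)$, with $1\le j\le N$, in distinct classes other than the class of
$s$. Then $s$ and the named slots are declared \emph{read}, and cease to
wait. If a named slot lies in a closed class, that class is opened and
the slots below the named slot begin to wait. There are two kinds of
move.
\begin{enumerate}
\item[(M1)] If some waiting slot is not deferred, take the first such
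slot in a fixed order. Either defer it, or justify it, naming slots in
closed classes only.
\item[(M2)] If all waiting slots are deferred, choose any one of them
and justify it, naming at least one slot in an open class.
\end{enumerate}
An exploration is \emph{complete} if no slot is left waiting. It is
\emph{valid} if, for each justified slot $s$, the vertex $X_s$ and the
set of vertices in the slots named for $s$ form a rule. Observe that
waiting slots, and slots in closed classes, are always unread.

\begin{lemma}\label{Lem_Explore}
Fix a start with $n$ waiting slots in class $u$, and let $i\ge0$. The
expected number of valid complete explorations with more than $i$ and at
most $N$ moves is at most $(1-\eps/2)^ia_u^n$.
\end{lemma}

\begin{proof}
Give a waiting slot in class $v$ the value $\eps/2$ if it is deferred,
and $a_v$ otherwise. Let $\Psi$ be the product of the values of the
waiting slots. Consider an incomplete exploration with fewer than $N$
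moves, and condition on the vertices in the read slots. We claim that
\begin{equation}\label{Eq_Step}
\sum_{\text{next moves}}\Prob(\text{the move is valid})\,\Psi_{\text{new}}\le(1-\eps/2)\Psi,
\end{equation}
where a deferral is always valid.

Suppose that the move is of type (M1), for a slot in class $v$. The
deferral contributes $\Psi\eps/(2a_v)$. In a justification all the slots
involved are unread, and naming $(v',j)$ multiplies $\Psi$ by
$a_{v'}^{j-1}$. Summing over $j$ gives at most $y_{v'}$. Hence the
justifications contribute at most $\Psi\Delta_v(\emptyset)/a_v$. The
total is at most $\Psi(a_v-\eps/2)/a_v\le(1-\eps/2)\Psi$.

Suppose that the move is of type (M2). There are at most $N$ deferred
slots and at most $kN$ open classes. So there are at most $N(kN^2)^k$
ways to choose the slot $s$ and the named slots in open classes. Fix
these, and condition also on the tuple $\tau\ne\emptyset$ held by those
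named slots. The slot $s$ is still unread. Summing over the named slots
in closed classes as before gives a factor of at most
$\Delta_v(\tau)\le\ell^{-1/2}$, where $v$ is the class of $s$. At most
$k$ slots cease to wait, and each has value at least $\eps/2$. The total
is at most $N(kN^2)^k(2/\eps)^k\ell^{-1/2}\Psi=o(\Psi)$. This proves
\eqref{Eq_Step}.

Let $E_j$ be the expected sum of $\Psi$ over the valid incomplete
explorations with $j$ moves, and let $F_j$ be the expected number of
valid complete ones. By \eqref{Eq_Step},
$E_{j+1}+F_{j+1}\le(1-\eps/2)E_j$ for $j<N$. Since $E_0=a_u^n$, we get
$\sum_{i<j\le N}F_j\le E_i\le(1-\eps/2)^ia_u^n$ for $i<N$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_Good}]
We first bound $A_u$. The slots $(u,-1),\dots,(u,-M)$ are not used by
the algorithm; call them \emph{test slots}. The probability that all of
them hold vertices of $\cA_u(\cD)$ is $\E A_u^M$. If this happens, give
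each test slot a set of reached slots as targets, chosen so that they
exhibit a rule.

Start an exploration with the test slots waiting, and always justify a
slot by naming its targets. In a move of type (M1), defer the slot if
and only if it has a target in an open class. Every slot that ever waits
is a test slot, or lies in $W(s)$ for a target $s$ of a test slot. So it
has targets assigned to it, and there are at most $M+kM(kM+1)$ such
slots. We obtain a valid complete exploration with at most $N$ moves.
Lemma \ref{Lem_Explore}, with $i=0$, gives $\E A_u^M\le a_u^M$. Hence
\[
\Prob(A_u>a_u+\eps)\le\left(\frac{a_u}{a_u+\eps}\right)^M\le(1-\eps)^M=o(1/r).
\]

Now suppose that the algorithm aborts on reaching $s=(u,j)$. We start
with the slots below $s$ waiting, and construct a valid complete
exploration that justifies every member of $W=W(s)$ by naming its
targets. Below, ``earlier'' and ``later'' refer to the time of
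rejection.

If a class $v\ne u$ contains a target of a member of $W$, let $f(v)$ be
the latest member with a target in $v$. The members of $W$ in class $v$
are exactly the slots below this target, and they are all earlier than
$f(v)$. The members in class $u$ are exactly the slots below $s$. Call a
member $s'$ \emph{special} if it has a target in class $u$, or in a
class $v\neq u$ with $f(v)\ne s'$. In a move of type (M1), we defer the
slot if it is special and justify it otherwise. In a move of type (M2),
we justify the latest deferred slot.

We show by induction that these moves are allowed, and that
\begin{equation}\label{Eq_Order}
\text{a special member is justified only after all later members.}
\end{equation}
Assume that this has been true so far. It has two consequences.
\begin{itemize}
\item A class $v\ne u$ can have been opened only by the justification of
$f(v)$. Indeed, any other member with a target in $v$ is special and
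earlier than $f(v)$.
\item No member has ceased to wait without being justified. Indeed, if
a member $s'$ is a target of a member $s''$, then $s''$ is earlier than
$s'$. The class $v$ of $s'$ is either $u$ or has $f(v)$ later than $s'$,
so $s''$ is special. Thus $s''$ is justified only after $s'$.
\end{itemize}
By the first point, the targets of an unjustified member that is not
special lie in closed classes. So our moves of type (M1) are allowed. By
the two points together, the latest unjustified member, if there is one,
is waiting. In a move of type (M2) it is therefore the slot we choose,
which maintains \eqref{Eq_Order}. This slot is special and all later
members have been justified, so it has a target in an open class, and
the move is allowed. For the same reason, the exploration is complete
only when all of $W$ has been justified.

The exploration has at least $|W|>M$ moves and at most $2|W|\le N$. By
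Lemma \ref{Lem_Explore}, the probability of aborting is at most
\[
\sum_{u=1}^r\sum_{j\ge2}(1-\eps/2)^Ma_u^{j-1}\le rY(1-\eps/2)^M=o(1).\qedhere
\]
\end{proof}

\subsection{Counting}\label{Sec_Count}

Call a run of $\Resample$ \emph{good} if it satisfies the conclusion of
Lemma \ref{Lem_Good}. The next lemma is the source of the sharp
exponent.

\begin{lemma}\label{Lem_Spread}
For every transversal $T$, the probability that the run is good and
outputs $T$ is at most $w(T)\prod_uy_u$.
\end{lemma}

\begin{proof}
Put $\alpha_u=1-1/y_u$. Fix positive integers $n_1,\dots,n_r$, and
consider good runs that output $T$ with final slots $(u,n_u)$. These
slots hold $T$ with probability $w(T)$; condition on this. We call the
slots below them the \emph{lower} slots, and uncover them by the
following procedure, which makes no reference to the algorithm.

Begin with $\cD'=T$ and all lower slots covered. In each round, uncover
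every covered lower slot $(u,j)$ whose vertex lies in $\cA_u(\cD')$, and
then add the vertices found to $\cD'$. The procedure \emph{succeeds} if
it uncovers all lower slots, and every set $\cA_u(\cD')$ that it uses
has weight at most $\alpha_u$.

If the run is good, with output $T$ and these final slots, then the
procedure succeeds. Indeed, the lower slots are then exactly the
rejected slots. Each target of a rejected slot is either final or
rejected later. By induction backwards through the rejections, every
lower slot is eventually uncovered. Also $\cD'$ contains only vertices
held by reached slots, so $w(\cA_u(\cD'))\le A_u\le\alpha_u$ throughout.

We claim that the procedure succeeds with probability at most
$\prod_u\alpha_u^{n_u-1}$. After a given round, let $\beta_u$ be the
weight of the set just used for class $u$, with $\beta_u=0$ at the
start. These sets increase from round to round. Given everything seen so
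far, the covered slots are independent, and each has distribution $w$
conditioned to avoid the set just used for its class. Consider
\[
\Pi=\prod_{(u,j)\text{ covered}}\frac{\alpha_u-\beta_u}{1-\beta_u}.
\]
We stop if $\Pi$ is the empty product. Otherwise, if some set for the
next round has weight $\beta_u'>\alpha_u$, we set $\Pi=0$ and stop. In
the remaining case, a covered slot in class $u$ is uncovered in the next
round with probability $(\beta_u'-\beta_u)/(1-\beta_u)$. So the expected
new value of its factor is
\[
\frac{\beta_u'-\beta_u}{1-\beta_u}+\frac{1-\beta_u'}{1-\beta_u}\cdot\frac{\alpha_u-\beta_u'}{1-\beta_u'}
=\frac{\alpha_u-\beta_u}{1-\beta_u}.
\]
Thus $\Pi$ is a non-negative supermartingale. It starts at
$\prod_u\alpha_u^{n_u-1}$ and ends at $1$ if the procedure succeeds,
which proves the claim.

Summing over $n_1,\dots,n_r$, the probability in the lemma is at most
\[
w(T)\prod_u\sum_{n\ge1}\alpha_u^{n-1}=w(T)\prod_uy_u.\qedhere
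\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_Count}]
By Lemma \ref{Lem_Good} the run is good with probability at least $1/2$,
and its output then breaks no rule. Sum the bound of Lemma
\ref{Lem_Spread} over the transversals that break no rule.
\end{proof}

\section{Conjectures}\label{Sec_Conj}

Theorem \ref{Thm_Main} does not determine the rate for $c_k^*<c<c_k$.
For graphs the remaining gap is modest. With $p=\gamma/(r-1)$ and
$\gamma<1/2$, equation \eqref{Eq_Star} gives
$y_{u+1}^{-2}=y_u^{-2}-2p+p^2y_u^2$, so $y_u^{-2}=1-2pu+O(1/r)$. The
corresponding graph from Section \ref{Sec_Upper} has just one clique,
namely $\{b_1,\dots,b_r\}$. Hence
\[
\frac{1+\sqrt{1-2\gamma}}2-o(1)\le T_r(\gamma/2)^{1/r}
\le\exp\left(\frac12\int_0^1\log(1-2\gamma x)\,dx\right)+o(1).
\]
As $\gamma$ increases to $1/2$, the two bounds tend to $1/2$ and
$\e^{-1/2}=0.606\ldots$ respectively.

We do not think that $c_k^*$ is an artefact of the proof. It marks the
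point at which cliques using linearly many of the vertices $a_{I,u}$
begin to dominate in the symmetric construction, and we expect a phase
transition there.

\begin{conjecture}
If $c_k^*<c<c_k$ then $\liminf_{r\to\infty}T_r(c)^{1/r}>q(c)$.
\end{conjecture}

We also expect that the lower bound for graphs needs no error term.

\begin{conjecture}
If $k=2$ and $0<c<1/4$ then $T_r(c)\ge q(c)^r$ for every $r\ge2$.
\end{conjecture}

For $r=3$ this holds, since $T_3(c)=1-3c=q^3+(1-q)^3$ by \cite{BJT}.
Together with Theorem \ref{Thm_Upper}, the conjecture would determine
$T_r(c)$ to within a factor of $r+1$ for all $c\le c_2^*$.

\begin{thebibliography}{99}
\bibitem{BJT} R. Baber, J. R. Johnson and J. Talbot, \emph{The minimal
density of triangles in tripartite graphs}, LMS J. Comput. Math.,
\textbf{13} (2010), 388--413.
\bibitem{BSTT} A. Bondy, J. Shen, S. Thomass\'e and C. Thomassen,
\emph{Density conditions for triangles in multipartite graphs},
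Combinatorica, \textbf{26} (2006), 121--131.
\bibitem{CHKW} W. Cames van Batenburg, P. Haxell, R. J. Kang and
R. Wdowinski, \emph{Supersaturation and reconfiguration diameter of
independent transversals}, arXiv:2611.21966.
\bibitem{CN} P. Csikv\'ari and Z. L. Nagy, \emph{The density Tur\'an
problem}, Combin. Probab. Comput., \textbf{21} (2012), 531--553.
\bibitem{HS} D. G. Harris and A. Srinivasan, \emph{The Moser--Tardos
framework with partial resampling}, arXiv:1406.5943.
\bibitem{HLLWX} K. He, L. Li, X. Liu, Y. Wang and M. Xia, \emph{Variable
version Lov\'asz local lemma: beyond Shearer's bound}, arXiv:1709.05143.
\bibitem{MT} K. Markstr\"om and C. Thomassen, \emph{Partite
Tur\'an-densities for complete $r$-uniform hypergraphs on $r+1$
vertices}, arXiv:1903.04270.
\bibitem{MoT} R. A. Moser and G. Tardos, \emph{A constructive proof of
the general Lov\'asz local lemma}, J. ACM, \textbf{57} (2010), Article 11.
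\bibitem{Nik} V. Nikiforov, \emph{The number of cliques in graphs of
given order and size}, Trans. Amer. Math. Soc., \textbf{363} (2011),
1599--1618.
\bibitem{Raz} A. A. Razborov, \emph{On the minimal density of triangles
in graphs}, Combin. Probab. Comput., \textbf{17} (2008), 603--618.
\bibitem{Rei} C. Reiher, \emph{The clique density theorem}, Ann. of
Math., \textbf{184} (2016), 683--707.
\bibitem{ST} A. Sanitt and J. Talbot, \emph{The density Tur\'an problem
for hypergraphs}, arXiv:2108.13709.
\bibitem{Sh} J. B. Shearer, \emph{On a problem of Spencer},
Combinatorica, \textbf{5} (1985), 241--245.
\bibitem{WW} I. M. Wanless and D. R. Wood, \emph{A general framework for
hypergraph colouring}, arXiv:2008.00775.
\end{thebibliography}
\end{document}
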